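# The Borovik–Khukhro conjecture: the sharp corrected form and the nature of the counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a locally finite group whose centralizer chains have length at most $k$. We prove that $G/F_2(G)$, modulo its layer, is finite and has an abelian normal subgroup of index $k^{O(k)}$. This answers a question of Buturlakin, Revin and Vasil'ev. Both the subscript $2$ and the order of growth are best possible. We also characterize the families of simple groups that occur in counterexamples to the Borovik–Khukhro conjecture, and show that the least $c$-dimension at which it fails lies between $6$ and $18$.

## 1. Introduction

The *$c$-dimension* $\operatorname{cdim}G$ is the supremum of the lengths (numbers of strict inclusions) of chains of centralizers in $G$. For a locally finite group $G$, let $F(G)=F_1(G)\le F_2(G)\le\cdots$ be the iterated Hirsch–Plotkin radicals. The *layer* $E(G)$ is generated by the components, that is, the subnormal quasisimple subgroups. Put $F^*(G)=F(G)E(G)$, and let $S(G)$ be the preimage in $G$ of $F^*(G/F(G))$.

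The Borovik–Khukhro conjecture [Kh] has two parts. The first bounds the number of nonabelian composition factors and was proved by Buturlakin and Vasil'ev [BV]. The second asserts the following for every $k$.

> $\mathrm{BK}(k)$: if $G$ is locally finite and $\operatorname{cdim}G\le k$, then $G/S(G)$ has an abelian subgroup of $k$-bounded index.

### Previous results

Khukhro [Kh] proved that if $G$ is locally soluble, then $G/F_2(G)$ has an abelian subgroup of $k$-bounded index.

Buturlakin, Revin and Vasil'ev [BRV] disproved $\mathrm{BK}(50)$ using sieve theory. Substituting a later theorem of Heath-Brown [BLS] into their estimate lowers $50$ to $30$. They noted that the conjecture holds for finite groups of $c$-dimension $2$, and asked for the least $c$-dimension at which it fails.

They also proved that, for finite $G$, the quotient of $G/F_3(G)$ by its layer has an abelian subgroup of $k$-bounded index. They asked whether $F_3$ can be replaced by $F_2$.

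Buturlakin [Bu] extended the $F_3$ theorem to locally finite groups, and bounded the length of subgroup chains in the quotient. Borovik and Karhumäki [BK] independently obtained a related structure theorem. The index bounds in [BRV] and [Bu] are unspecified functions of $k$.

### New results

Constants implied by $O(\cdot)$ are absolute, and $k\ge2$.

**Theorem A.** *Let $G$ be locally finite with $\operatorname{cdim}G\le k$, and put $\overline G=G/F_2(G)$. Then $\overline G/E(\overline G)$ is finite and has an abelian normal subgroup of index at most $k^{O(k)}$.*

By [BRV], $F_2$ cannot be replaced by $F_1$.

The bound is also sharp, up to the constant in the exponent. Subgroup chains in $G=\mathrm{Alt}_5\wr\mathrm{Sym}_n$ have length at most $6n$ by [CST], so $\operatorname{cdim}G\le6n$. Here $F_2(G)=1$ and $G/E(G)\cong\mathrm{Sym}_n$, whose abelian subgroups have index at least $n!/2^n$.

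Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity, and let $n_{2'}$ be the odd part of $n$. For a finite nonabelian simple group $L$ put
$$\nu(L)=\begin{cases}\Omega(|L|_{2'})&\text{if }L\cong \mathrm{PSL}_2(q)\text{ with }q\text{ odd},\\ \Omega(|L|)&\text{otherwise.}\end{cases}$$

**Theorem B.** *Let $G$ be locally finite with $\operatorname{cdim}G\le k$.*

1. *The group $G/S(G)$ is finite. It has a normal subgroup of index at most $k^{O(k)}$ that is a central product of an abelian group and $O(k)$ quasisimple groups.*
2. *For every nonabelian composition factor $L$ of $G/S(G)$, the number $\nu(L)$ is $k$-bounded.*
3. *Conversely, every finite nonabelian simple group $L$ is isomorphic to $G_L/S(G_L)$ for a finite group $G_L$ whose $c$-dimension is bounded in terms of $\nu(L)$.*

In particular, $G/S(G)$ has an abelian normal subgroup whose index is a power of $2$ times a product of $k$-boundedly many primes. Theorem B also shows that the use of almost-primes in [BRV] is unavoidable.

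Call an odd prime $r$ *exceptional* if $\Omega((r^2-1)_{2'})\le2$.

**Theorem C.** *Let $k_0$ be the least $k$ for which $\mathrm{BK}(k)$ fails. Then $6\le k_0\le18$. Moreover, $k_0\ge8$ if there are only finitely many exceptional primes, and $k_0\le8$ if $n$, $6n+1$, $12n+1$ are simultaneously prime infinitely often.*

The last hypothesis is a case of Dickson's conjecture. Exceptional primes have the form $2^a\pm1$ or $3\cdot2^a\pm1$ and satisfy a second primality condition, so one expects only finitely many. Thus the expected value is $k_0=8$, although we prove this equality only conditionally.

The proofs depend on the classification of finite simple groups.

## 2. Preliminaries

In Sections 2–6, $G$ is locally finite with $\operatorname{cdim}G\le k$. Write $F=F(G)$, $F_2=F_2(G)$ and $S=S(G)$. We denote the locally soluble radical of $X$ by $R(X)$, and put $R=R(G)$.

For a simple group $L$, let $\lambda(L)$ be its least Lie rank if it is of Lie type. Otherwise let $\lambda(L)$ be its degree if it is alternating, and $1$ if it is sporadic. For a finite group, $\lambda$ is the sum over its nonabelian composition factors.

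We use standard facts on coprime action and the following results.

**(Q1)** [BH] The group $R$ is soluble and nilpotent-by-abelian-by-finite. In particular, $R/F_2$ is finite.

**(Q2)** [BRV, Proposition 3.2] A finite group $X$ with $\operatorname{cdim}X\le k$ has $\lambda(X)=O(k)$. Hence the same holds for every finite quotient of $G$.

**(Q3)** [Bu, Theorem 1; see also BK] The socle of $G/R$ has trivial centralizer. It is a direct product of nonabelian simple groups $L_i$, each finite or of Lie type over a locally finite field, with $\sum\lambda(L_i)=O(k)$. The group
$$\Delta=(G/R)/\operatorname{Soc}(G/R)$$
is finite.

**(Q4)** [Kh, Lemma 3] If an elementary abelian group of order $p^n$ acts faithfully on a finite nilpotent $p'$-group, then the fixed-point subgroups of its subgroups include a chain of length $n$.

**(Q5)** (See [Ol].) A finite $p$-group whose abelian subgroups are all $n$-generated is $O(n^2)$-generated.

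**(Q6)** A finite group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^2$ (Chermak–Delgado [Is, Theorem 1.41]). A finite soluble group $X$ satisfies $|X|\le|F(X)|^4$ (Gaschütz and Pálfy–Wolf; see [MW, §3]).

**(Q7)** (See [GLS, §2.5], [KL, Chapter 5] and [BK].) For a simple group $L$ of Lie type over a locally finite field, the field automorphisms give an abelian subgroup of index $O(\lambda(L))$ in $\operatorname{Out}L$. Over a field of order $s^f$, with $s$ prime, this subgroup has order $O(f)$. The other finite nonabelian simple groups have $|\operatorname{Out}L|\le4$. If a nonabelian simple group $L$ embeds in $\mathrm{Sym}_n$, then $|L|\le n^{O(\lambda(L))}$, by the tables of orders and minimal degrees.

**(Q8)** [LP, Theorem 0.2] Let $s$ be prime. A nonabelian simple section of $\mathrm{GL}_n(s)$ either has $n$-bounded order or is of Lie type in characteristic $s$.

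The bound in (Q7) also applies to simple *sections* of $\mathrm{Sym}_n$. Indeed, take $X\le\mathrm{Sym}_n$ minimal with quotient $L$. A proper point stabilizer in $X$ maps to a proper subgroup of $L$ of index at most $n$.

As in [Kh, BV, BK], we control sections by a Frattini argument.

**Lemma 1.** *Every finite section $M/M_0$ of $G$ is covered by a finite subgroup $X\le M$ with $X\cap M_0\le\Phi(X)$. The preimage in $X$ of a nilpotent normal subgroup of $M/M_0$ is nilpotent.*

*Proof.* Take a minimal finite subgroup $X$ with $XM_0=M$. The last assertion is Gaschütz's theorem on the Frattini subgroup. ∎

**Lemma 2.** *There is an integer $d=O(k^2)$ with the following property. Let $U\rtimes P$ be a finite section of $G$, with $U$ nilpotent and $(|U|,|P|)=1$.*

1. *If $P\ge B_0\ge\dots\ge B_n$ and $C_U(B_0)<\dots<C_U(B_n)$, then $n\le k$.*
2. *If $P$ has prime-power order and acts faithfully on $U$, then $P$ is $d$-generated.*

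*Proof.* Lift $UP$ to $X$ by Lemma 1, and let $\pi$ be the set of primes dividing $|U|$. The preimage of $U$ is nilpotent. Its $\pi$-part $U_1$ is a normal Hall subgroup of $X$ and maps onto $U$. By Schur–Zassenhaus, $U_1$ has a complement $P_1$ mapping onto $P$.

Let $\hat B_i$ be the preimage of $B_i$ in $P_1$. By coprime action, $C_{U_1}(\hat B_i)$ maps onto $C_U(B_i)$. So the subgroups $C_G(\hat B_i)$ form a strict chain, proving (1). Part (2) follows from (1), (Q4) and (Q5). ∎

Fix this $d$.

## 3. The action on $F_2/F$

Put $H=G/F$ and $N=F_2/F$, and let $N_r$ be the Sylow $r$-subgroup of $N$. Let $\mathcal W$ be the set of chief factors of $H$ lying within some $N_r$. Define
$$K=\bigcap_{W\in\mathcal W}C_G(W),\qquad\Gamma=G/K.$$

**Lemma 3.**

1. *An $r$-element of $F_2$ that centralizes $O_{r'}(F)$ lies in $F$.*
2. *Every $W\in\mathcal W$ is elementary abelian of rank at most $d$.*
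3. *$K\cap R=F_2$.*
4. *$\Gamma$ is finite.*
5. *The kernel $S_1$ of $G\to\Gamma\times\Delta$ is contained in $S$.*

*Proof.* (1) The centralizer of $O_{r'}(F)$ in the preimage of $N_r$ is normal in $G$ and is a central extension of an $r$-group. It is therefore locally nilpotent, so it lies in $F$.

(2) Lift a finite subgroup of $N_r$ to a finite $r$-subgroup $P$ of $G$. By (1), $P/(P\cap F)$ acts faithfully on some finite $P$-invariant subgroup of $O_{r'}(F)$. By Lemma 2, it is $d$-generated. Since $N$ is soluble, the members of $\mathcal W$ are elementary abelian, and (2) follows.

(3) A normal $r$-subgroup acts trivially on a finite irreducible module in characteristic $r$. Hence $F_2\le K$. We claim that
$$\text{every $r'$-element $x$ of $K$ centralizes $N_r$.}\tag{3.1}$$
Otherwise $N_r$ has a finite $x$-invariant subgroup $Q\ne1$ with $Q=[Q,x]$. By Zorn's lemma, choose $M_0\le N_r$ maximal among the normal subgroups of $H$ not containing $Q$. Then $\langle Q^H\rangle M_0/M_0\in\mathcal W$. Since $x$ centralizes this factor, $Q=[Q,x]\le M_0$, a contradiction.

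If $K\cap R>F_2$, then the soluble group $(K\cap R)/F_2$ contains a nontrivial $G$-invariant $t$-subgroup $M/F_2$ for some prime $t$. By (3.1), the $t$-elements of $M/F$ centralize $O_{t'}(N)$. Thus $M/F$ is locally nilpotent, a contradiction.

(4) By (Q1) and (Q3), $G/F_2$ has a finite subnormal series whose factors are finite or simple. So does $\Gamma$, which is residually finite by (2). Residual finiteness passes to subgroups and to quotients by finite normal subgroups. Induction up the series shows that $\Gamma$ is finite.

(5) Put $B=S_1/F$. By (3), $B/N$ is isomorphic to a normal subgroup of $\operatorname{Soc}(G/R)$. So it is a direct product of finitely many nonabelian simple groups.

By (3.1), $B/C_B(N_r)$ is an $r$-group. Hence $B=NC_B(N_r)$ for every $r$. If $e$ is the derived length of $N$, it follows that $B^{(e)}$ centralizes $N$. Thus $B^{(e)}$ is a central extension of $B/N$, and $B^{(e+1)}$ is a product of components of $H$. Therefore $B=NB^{(e+1)}\le F^*(H)$. ∎

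For a module $W$ over a prime field, let $\widetilde W$ be its scalar extension to the algebraic closure. Dimensions of fixed spaces are unchanged by this extension. A *weight* of an abelian group on $\widetilde W$ is a linear character with nonzero eigenspace.

The next lemma handles all characteristics at once, however large $\mathcal W$ is.

**Lemma 4.** *Choose a basis of $\widetilde W$ for each $W\in\mathcal W$. Among all these basis vectors there are at most $4k$ whose pointwise stabilizer in $F(\Gamma)$ is trivial.*

*Proof.* Choose basis vectors $v_i\in\widetilde W_i$, for $1\le i\le n$, so that their successive pointwise stabilizers in $F(\Gamma)$ decrease strictly to $1$. Let $r_i$ be the characteristic of $W_i$. Choose $x_i\in F(\Gamma)$, of order a power of a prime $t_i$, that fixes $v_1,\dots,v_{i-1}$ and moves $v_i$. Then $t_i\ne r_i$, because $O_{r_i}(\Gamma)$ acts trivially on $W_i$.

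Form a set $\pi$ by including each of the primes involved independently with probability $1/2$. For each $i$, the event "$t_i\in\pi$ and $r_i\notin\pi$" has probability $1/4$. So some $\pi$ satisfies this condition for $n'\ge n/4$ indices. Keep only these indices, renumbered in order as $1,\dots,n'$.

Lift $O_\pi(F(\Gamma))$ to a finite $\pi$-subgroup $P$ of $H$; a minimal finite lift is a $\pi$-group. Lift the $x_i$ to $P$, and put $B_i=\langle x_{i+1},\dots,x_{n'}\rangle$. The vector $v_i$ shows that
$$C_{W_i}(B_{i-1})<C_{W_i}(B_i).$$
Choose a finite $P$-invariant subgroup $U\le O_{\pi'}(N)$ covering all the $W_i$. By coprime action, $C_U(B_{i-1})<C_U(B_i)$ for every $i$. Lemma 2 gives $n'\le k$, so $n\le4k$. ∎

**Proposition 5.** *The group $\Gamma$ has an abelian normal subgroup $A$ with $|\Gamma:AE(\Gamma)|\le k^{O(k)}$.*

*Proof.* **Step 1: choice of $A$.** On each $\widetilde W$, the group $F(\Gamma)$ induces a nilpotent group of order prime to the characteristic. So it acts monomially in some basis. Apply Lemma 4 to these bases.

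Each of the resulting vectors spans a line with at most $d$ images under $F(\Gamma)$. The common stabilizer of these lines therefore has index at most $d^{4k}$ in $F(\Gamma)$. It is abelian, since its derived subgroup fixes the vectors. By (Q6), we can choose a maximal abelian normal subgroup $A$ of $\Gamma$ with
$$|F(\Gamma):A|\le d^{8k}.$$

**Step 2: the centralizer $Y=C_\Gamma(A)$.** Apply Lemma 4 to bases of $A$-eigenvectors. This gives at most $4k$ weights of $A$ whose kernels intersect trivially. Each has at most $d$ conjugates under $\Gamma$, and an element fixing all of them centralizes $A$. Hence
$$|\Gamma:Y|\le d^{4k}.\tag{3.2}$$
Put $Q=F(Y)$. Since $A$ is central in $Y$, we have $F(R(Y)/A)=Q/A$. By (Q6),
$$|R(Y):A|\le d^{32k}.\tag{3.3}$$

**Step 3: the action of $Y$ on $Q$.** Maximality of $A$ gives $Z(Q)=A$. The subgroup $Q'\cap Z_2(Q)$ is abelian, is normal in $\Gamma$ and centralizes $A$, so it lies in $A$. Thus $Q'A/A$ meets $Z(Q/A)$ trivially, and therefore $Q'\le A$.

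For a weight $\chi$ of $A$ on some $\widetilde W$, put
$$Q_\chi=\{x\in Q:\chi([x,y])=1\text{ for all }y\in Q\}.$$
These subgroups are $Y$-invariant, and their intersection is $A$.

On the $\chi$-eigenspace we have $y^{-1}xy=\chi([x,y])x$ for $x,y\in Q$. So representatives of distinct cosets of $Q_\chi$ give eigenvectors, with distinct characters, for the conjugation action of $Q$ on the endomorphisms of that space. They are linearly independent, whence $|Q:Q_\chi|\le d^2$.

It follows that $Y/C_Y(Q/A)$ embeds in a direct power of $\mathrm{Sym}_{d^2}$. Put $C=C_Y(Q)$. The group $C_Y(Q/A)/C$ embeds in the abelian group $\operatorname{Hom}(Q/A,A)$. By (Q7), every nonabelian composition factor $L$ of $Y/C$ therefore satisfies
$$|L|\le d^{O(\lambda(L))}.\tag{3.4}$$
Also $F(C)=A$ is central in $C$, so $R(C)=A$.

**Step 4: counting.** Write $\operatorname{Soc}(Y/R(Y))=L_1\times\dots\times L_n$. By (Q2), $n\le\sum\lambda(L_i)=O(k)$.

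If $L_i$ lies in the image of $C$, which is isomorphic to $C/A$, then it is the image of a component of $\Gamma$. Otherwise it is a composition factor of $Y/C$, and (3.4) applies.

Each $L_i$ is a section of some $\mathrm{GL}_d(r)$ with $r$ prime. For every prime $s$, the $s$-subgroups of $\mathrm{GL}_d(r)$ are $O(d^2)$-generated. For $s=r$ this follows from their orders, and for $s\ne r$ from (Q5). A group of Lie type over a field of order $s^f$ contains an elementary abelian subgroup of rank $f$. So $f=O(d^2)$ whenever $L_i$ is such a group, and (Q7) gives $|\operatorname{Out}L_i|\le k^{O(1)}$ for all $i$. Consequently
$$|Y:R(Y)E(\Gamma)|\le n!\prod_i|\operatorname{Out}L_i|\prod_i d^{O(\lambda(L_i))}\le k^{O(k)}.$$
Combine this with (3.2) and (3.3). ∎

## 4. Proofs of Theorems A and B(1)

By (Q3), (Q7) and (Q6), the finite group $\Delta$ has an abelian normal subgroup $\Delta_0$ of index at most $k^{O(k)}$. Let $G_0$ be the preimage of $AE(\Gamma)\times\Delta_0$ under $G\to\Gamma\times\Delta$. It is normal in $G$, contains $F_2$, and has index at most $k^{O(k)}$.

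The image $J$ of $G_0$ in $\Gamma$ is normal in the central product $AE(\Gamma)$. Hence $J=Z(J)J'$, where $J'$ is a product of components of $\Gamma$.

*Proof of Theorem A.* Let $D=(G_0/F_2)'$. By Lemma 3(3), $\overline G$ embeds in $\Gamma\times G/R$. The projections of $D$ are $J'$ and a normal subgroup of $\operatorname{Soc}(G/R)$.

The kernel of $D\to J'$ is also isomorphic to a normal subgroup of that socle, so it is perfect. As $J'$ is perfect, $D$ is perfect.

The kernel of
$$D\to J'/Z(J')\times\operatorname{Soc}(G/R)$$
is central in $D$. The image is a subdirect product of finitely many nonabelian simple groups, and hence a direct product of such groups. Therefore $D$ is a central product of quasisimple groups. Since $D\trianglelefteq\overline G$, we get $D\le E(\overline G)$.

So the image of $G_0$ in $\overline G/E(\overline G)$ is abelian and normal, of index at most $k^{O(k)}$. It is finite, because it inherits from $\overline G$ a finite subnormal series with finite or simple factors. ∎

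*Proof of Theorem B(1).* By Lemma 3, $G/S$ is a quotient of the finite group $G/S_1$. The group $G_0/S_1$ embeds in $J\times\Delta_0$ and projects onto $J$. It is thus a central extension of $J/Z(J)$, which is a direct product of $O(k)$ nonabelian simple groups. So $G_0/S_1$ has the required form, and so does its image in $G/S$. ∎

## 5. Large composition factors of $G/S$

The *height* of an $X$-module $V$ is the greatest length of a chain of subspaces $C_V(B)$ with $B\le X$.

**Proposition 6.** *Let $L$ be a nonabelian composition factor of $G/S$ whose order is sufficiently large in terms of $k$. Then $L$ is of Lie type in a characteristic $r>\max(k,12)$, and $|L|\le r^{d^2}$.*

*Moreover, $G$ has a finite elementary abelian $p$-subgroup $V$, with $p\ne r$, on which a finite subgroup of $N_G(V)$ induces a perfect irreducible group $X$ such that:*

1. *$X/O_r(X)$ is quasisimple with central quotient $L$;*
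2. *$X$ has a normal $r$-subgroup $Q=[Q,X]\ne1$ of exponent $r$ that is abelian or extraspecial, and every proper $X$-invariant subgroup of $Q$ is central in $X$;*
3. *the height $h$ of the $X$-module $V$ satisfies $2h\le k$.*

*Proof.* The nonabelian composition factors of $\Delta$ have bounded order. So $L$ is a section of $\Gamma$, and hence of $G/C_G(W)\le\mathrm{GL}_d(r)$ for some $W\in\mathcal W$ of characteristic $r$.

In particular $|L|\le r^{d^2}$. Since $L$ is large, we may assume that $r>\max(k,12)$ and $|L|>k!$. By (Q8), $L$ is of Lie type in characteristic $r$ and is not a section of $\mathrm{GL}_d(s)$ for any prime $s\ne r$.

**Construction.** Take a finite subgroup of $H$ covering both $W$ and $G/C_G(W)$. Lift it to $X_0\le G$ by Lemma 1. Then $X_0$ has a normal $r$-subgroup $U_0\le F_2$ covering $W$.

Choose $J\le X_0$ minimal subject to covering the section $L$ of $G/C_G(W)$. Then $J/\Phi(J)\cong L$, the group $J$ is perfect, and $[U_0,J]\not\le F$.

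The normal closure $X_1=[U_0,J]J$ of $J$ in $U_0J$ is perfect. Put $U=[U_0,X_1]$. Then $X_1=UJ$, and the three subgroup lemma gives $U=[U,X_1]$. Every nontrivial quotient of $X_1$ or of $J$ has $L$ as a composition factor.

By Lemma 3(1), $U$ acts nontrivially on a finite $X_1$-invariant $p$-subgroup $V\le F$, for some $p\ne r$. Choose $V$ minimal. Then $V=[V,U]$, and $U$ centralizes every proper $X_1$-invariant subgroup of $V$. It follows that $V_1=V/\Phi(V)$ is irreducible, and that $\Phi(V)$ is centralized by $U$ and by $[V,U]=V$.

Let $X$ be the group induced by $X_1$ on $V_1$, and let $\overline U$ be the image of $U$. By Schur's lemma, $Z(X)$ is cyclic.

**Proof of (2).** Choose $Q\le\overline U$ minimal among the noncentral normal subgroups of $X$. As $X$ is perfect, $[Q,X]$ is noncentral, so $Q=[Q,X]$.

Since $\Phi(Q)\le Z(X)$ and $r$ is odd, the map $x\mapsto x^r$ is an $X$-equivariant homomorphism $Q\to Z(X)$. It is therefore trivial. If $Q$ is nonabelian, then $Z(Q)\le Z(X)$ has order $r$, and $Q$ is extraspecial.

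**$V$ is elementary abelian.** We first find an elementary abelian subgroup $B\le Q$ with $C_{V_1}(B)=0$ such that the decomposition
$$V_1=\bigoplus_{|B:B_0|=r}C_{V_1}(B_0)\tag{5.1}$$
has more than $k$ nonzero summands.

If $Q$ is abelian, take $B=Q$. It is noncyclic, since $X$ is perfect and acts nontrivially on it. As it acts faithfully, there is more than one nonzero summand. The group $X$ permutes these summands transitively, and $|L|>k!$, so there are more than $k$ of them.

If $Q$ is extraspecial, take $B$ of order $r^2$ containing $Z(Q)$. Then $C_{V_1}(Z(Q))=0$. The other $r$ subgroups of index $r$ in $B$ are conjugate in $Q$, so there are $r>k$ nonzero summands.

Suppose that $V$ is nonabelian. Then $Z(V)=\Phi(V)$, and commutation gives a nondegenerate $B$-invariant pairing $V_1\times V_1\to V'$. Distinct summands in (5.1) are orthogonal, since $C_{V_1}(B_1)\le[V_1,B_0]$ for $B_1\ne B_0$. So each nonzero summand is nondegenerate. Their preimages are more than $k$ pairwise commuting nonabelian subgroups. Centralizing these one after another gives a chain of length greater than $k$, a contradiction.

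Thus $V$ is abelian. Since $V=[V,U]$, we have $\Phi(V)\le C_V(U)=1$, and so $V=V_1$.

**Proof of (1).** For a prime $s\ne r$, let $P$ be the image in $X$ of the Sylow $s$-subgroup of $\Phi(J)$. If $s\ne p$, then $P$ acts faithfully and coprimely on $V$. If $s=p$, then $C_P(\overline U)\le O_p(X)=1$, so $P$ acts faithfully and coprimely on $\overline U$.

In both cases $P$ is $d$-generated by Lemma 2. As $L$ is not a section of $\mathrm{GL}_d(s)$, the group $J$ centralizes $P/\Phi(P)$. Being perfect, it centralizes $P$. Hence $X/O_r(X)$ is a nontrivial quotient of $J$ in which $\Phi(J)$ has central image.

**Proof of (3).** This is the doubling argument from the remark after [BRV, Lemma 1.2]. Let $V=Y_0>\dots>Y_h$ be fixed spaces, and put $B_i=C_{X_1}(Y_i)$. Then
$$C_G(VB_h)<\dots<C_G(VB_1)<C_G(V)<C_G(Y_1)<\dots<C_G(Y_h).$$
The first $h$ inclusions are strict on intersecting with $V$, and the last $h$ on intersecting with $X_1$. ∎

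We keep this notation until the end of Section 6. For an $r'$-subgroup $T\le X$, since $C_V(X)=0$, we have
$$\widetilde V\text{ contains the regular $T$-module}\ \Longrightarrow\ h\ge\Omega(|T|)+1\qquad(T\text{ cyclic}).\tag{5.2}$$
If $Q$ is abelian and $T$ has a regular orbit on the weights of $Q$, then $\widetilde V$ contains the regular $T$-module.

**Lemma 7.** *Let $T\le X$ be a cyclic $r'$-group acting faithfully on $Q/\Phi(Q)$.*

1. *If $Q$ is extraspecial and $|T|\le r$, then $\widetilde V$ contains the regular $T$-module.*
2. *In all cases, $\Omega(|T|)\le kd^2$.*

*Proof.* (1) We adapt the counting argument of Hall and Higman [HH]. Let $T=\langle t\rangle$ have order $n>1$, and let $V_0$ be an irreducible $QT$-submodule of $\widetilde V$.

The centre of $Q$ acts on $V_0$ by a nontrivial character, so $V_0|_Q$ is homogeneous. Since $T$ is cyclic and the field is algebraically closed, $V_0|_Q$ is irreducible. Its dimension $e$ satisfies $e^2=|Q:Z(Q)|$.

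Coset representatives of $Z(Q)$ in $Q$ form a basis of $\operatorname{End}V_0$, which $T$ permutes up to scalars. So the centralizer of $t$ in $\operatorname{End}V_0$ has dimension at most the number of $T$-orbits on $Q/Z(Q)$. A nonidentity element of $T$ has a nonzero nondegenerate commutator space in this symplectic space, and so fixes at most $e^2/r^2$ points.

If the minimal polynomial of $t$ has degree at most $n-1$, then rational canonical form shows that its centralizer has dimension at least $e^2/(n-1)$. Counting orbits gives
$$\frac{e^2}{n-1}\le\frac1n\Big(e^2+\frac{(n-1)e^2}{r^2}\Big).$$
This says $r\le n-1$, a contradiction. So the minimal polynomial is $x^n-1$, and $V_0$ contains the regular module.

(2) By Lemma 2, $Q$ is $d$-generated, so $|T|<r^{d^2}$. Suppose $Q$ is extraspecial. By (1) and (5.2), every divisor of $|T|$ with $k$ prime factors exceeds $r$. Hence $\Omega(|T|)<kd^2$.

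Suppose $Q$ is abelian. Choose at most $d$ weights generating its character group. Every subgroup of prime order in $T$ moves one of them. So $T$ is a product of at most $d$ Hall subgroups, each with a regular orbit on weights. By (5.2), $\Omega(|T|)\le kd$. ∎

*Proof of Theorem B(2).* We may assume that $L$ is large enough for Proposition 6. Let $L_{\rm sc}$ be the corresponding simply connected group over $\mathbb F_q$. Since $r>12$, it is the universal cover of $L$ and is not of Suzuki or Ree type.

The inequality $|L|\le r^{d^2}$ bounds both its rank and $\Omega(|L|_r)$. Write
$$|L_{\rm sc}|_{r'}=\prod_j\Psi_j(q)^{a_j},$$
where the $\Psi_j$ are cyclotomic polynomials, and the indices $j$ and exponents $a_j\ge1$ are $k$-bounded. For each such $j$, the group $L_{\rm sc}$ contains a cyclic subgroup of order $\Psi_j(q)$ (Broué–Malle; see [MT, Chapter 25]).

A cyclic $r'$-subgroup of $L_{\rm sc}$ meeting the centre trivially embeds in $X/O_r(X)$. It lifts to a subgroup $T\le X$ with $T\cap R(X)=1$. The kernel of $X$ on $Q/\Phi(Q)$ is a proper normal subgroup, so it lies in $R(X)$. Thus Lemma 7 gives $\Omega(|T|)\le kd^2$.

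Let $\sigma$ be the set of primes dividing $|Z(L_{\rm sc})|$. We conclude that $\Omega(\Psi_j(q)_{\sigma'})\le kd^2$ for each $j$. If $L=\mathrm{PSL}_2(q)$, then $\sigma=\{2\}$ and we are done.

Otherwise a long root subgroup $\mathrm{SL}_2(q)$ meets $Z(L_{\rm sc})$ trivially. Indeed, for a long root $\alpha$ there is a root $\beta$ with $\langle\beta,\alpha^\vee\rangle=\pm1$, so $\alpha^\vee(-1)$ is noncentral. Its cyclic subgroups of orders $q\pm1$ give $\Omega(q^2-1)\le2kd^2$.

Every prime in $\sigma$ divides $q^2-1$. By lifting the exponent, the $\sigma$-part of $q^{2j}-1$, and hence that of $\Psi_j(q)$, divides $j(q^2-1)$. So $\Omega(|L|)$ is $k$-bounded. ∎

## 6. The lower bounds in Theorem C

**Proposition 8.** *In Proposition 6 we have $h\ge3$. If $h=3$, then $L\cong\mathrm{PSL}_2(r)$ and $r$ is exceptional.*

*Proof.* Assume $h\le3$. By (Q4), $Q$ has no elementary abelian subgroup of order $r^4$. So $Q$ is abelian of rank at most $3$, or extraspecial of order $r^3$ or $r^5$.

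The group $X/O_r(X)$ acts irreducibly and nontrivially on $M=Q/(Q\cap Z(X))$. This module has dimension at most $3$, or is symplectic of dimension $4$. By the classification of small modules in defining characteristic (see [KL, §5.4]), the induced group is one of:

- $\mathrm{SL}_2(r)$, in dimension $2$;
- $\mathrm{SL}_3(r)$ or $\Omega_3(r)$, in dimension $3$;
- $\mathrm{SL}_2(r)$, $\mathrm{SL}_2(r^2)$ or $\mathrm{Sp}_4(r)$, in dimension $4$.

**Suppose it is not $\Omega_3(r)$.** Then it has trivial Schur multiplier, so it equals $X/O_r(X)$, and it contains $\mathrm{SL}_2(r)$.

Either $12\mid r+1$, or $r-1$ is a proper multiple of $4$ or $6$. So $\mathrm{SL}_2(r)$ has a cyclic $r'$-subgroup $T$ with $|T|\le r$ and $\Omega(|T|)=3$. Lift $T$ to $X$. Then $\widetilde V$ contains the regular $T$-module in every case:

- If $Q$ is extraspecial, apply Lemma 7(1).
- If $Q$ is abelian and $\dim M=2$, then $T$ acts fixed-point-freely on $[Q,T]$. Any weight nontrivial on $[Q,T]$ has a regular orbit.
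- In the case of $\mathrm{SL}_3(r)$, every nontrivial character of $Q$ is a weight, and $T$ has a regular orbit on these.

By (5.2), $h\ge4$, a contradiction.

**So $X$ induces $\Omega_3(r)\cong\mathrm{PSL}_2(r)$ on $Q=M=\mathbb F_r^3$.** By (Q4), $h=3$. Identify characters of $Q$ with vectors using the invariant quadratic form. All weights are nonzero.

Choose cyclic subgroups $T_\pm\le X$ of orders $(r\pm1)_{2'}$. If $T_\pm\ne1$, it centralizes an anisotropic line $\ell_\pm$ and has regular orbits outside that line. The plane $\ell_-^\perp$ is hyperbolic.

Suppose some weight is anisotropic. The group $\Omega_3(r)$ is transitive on the vectors of any given nonzero norm, and a nondegenerate plane represents every nonzero value. So, if $T_\pm\ne1$, the plane $\ell_\pm^\perp$ contains a weight. The proper subspace $C_{\widetilde V}(\ell_\pm)$ then contains the regular $T_\pm$-module, and $h\ge\Omega(|T_\pm|)+2$. Hence $\Omega(|T_\pm|)\le1$ for both signs, and $r$ is exceptional.

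Suppose instead that all weights are isotropic. Then every isotropic line contains a weight. By (5.2), $\Omega(|T_+|)\le2$. If $T_-\ne1$, choose a weight $\chi$ on one of the two isotropic lines in $\ell_-^\perp$. Its kernel $B$ is $T_-$-invariant, and
$$V>C_V(\ell_-)>C_V(B)>C_V(BT_-)>0.$$
This contradicts $h=3$. Hence $T_-=1$, and again $r$ is exceptional. ∎

Recall that $2h\le k$. Suppose that $k\le5$, or that $k\le7$ and there are only finitely many exceptional primes. Proposition 8 then bounds the orders of the nonabelian composition factors of $G/S$. By Theorem B(1), $\mathrm{BK}(k)$ holds.

## 7. Constructions

As in [BRV], our examples have the form $G=V\rtimes H$. Here $H$ is finite and $V$ is a faithful $\mathbb F_pH$-module with $p\nmid|H|$. Then $F(G)=V$ and $G/S(G)\cong H/F^*(H)$.

**Lemma 9.** *Let $C$ be a centralizer in $G=V\rtimes H$, and let $D$ and $B$ be the images in $H$ of $C$ and $C_G(C)$. Then*
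$$C\cap V=C_V(B),\qquad D=C_H(B)\cap C_H(C_V(D)),\qquad B=C_H(D)\cap C_H(C_V(B)).$$
*If $V$ has height $h$, then $\operatorname{cdim}G\le2h+\operatorname{cdim}H$.*

*Proof.* Put $Y=C_G(C)$, so that $C=C_G(Y)$. Clearly $C\cap V=C_V(B)$ and $Y\cap V=C_V(D)$.

By Schur–Zassenhaus, after conjugating by an element of $V$ we may assume that $Y=(Y\cap V)B$. This does not change $B$ or $D$. Computing $C_G(Y)$ gives the formula for $D$, and the formula for $B$ follows by symmetry.

Thus $|C|$ is determined by $C_V(B)$, $C_V(D)$ and $C_H(B)$. Along a strict chain of centralizers these three vary monotonically, and at least one changes at each step. ∎

*Proof of Theorem B(3).* First suppose that $L$ is not $\mathrm{PSL}_2(q)$ with $q$ odd. Then $\nu(L)=\Omega(|L|)$ bounds the degree of $L$ if it is alternating, and its rank and field degree if it is of Lie type. So $L$ has a faithful irreducible module $W$ over a prime field, of $\nu(L)$-bounded dimension.

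Take $H=W\rtimes L$ and let $V$ be the regular module. Then $F^*(H)=W$, and Lemma 9 gives $\operatorname{cdim}G\le3\Omega(|H|)$.

Now let $L=\mathrm{PSL}_2(q)$ with $q$ odd. Take $H=\mathrm{SL}_2(\mathbb F_q[\varepsilon]/(\varepsilon^2))$. Then $H/F^*(H)\cong L$, and $\operatorname{cdim}H\le16$ because $H\le\mathrm{GL}_4(q)$.

The only involution in $H$ is $-1$. Let $V$ be its $(-1)$-eigenspace on the regular module. This module is faithful, and only subgroups of odd order fix nonzero vectors. So its height is at most $\Omega(|H|_{2'})+1\le4\nu(L)+1$. Apply Lemma 9. ∎

For Theorem C we use a nonsplit extension and count more carefully.

**Proposition 10.** *Let $r\ge5$ be prime, and put*
$$m=\max\{\Omega((r-1)_{2'}),\ \Omega((r+1)_{2'})\}\ge1.$$
*There is a finite group $G$ with $G/S(G)\cong\mathrm{PSL}_2(r)$ and $\operatorname{cdim}G\le2m+4$.*

*Proof.* Let $H=\mathrm{SL}_2(\mathbb Z/r^2\mathbb Z)$ and $Z=\{\pm1\}$. Identify the kernel $N$ of reduction modulo $r$ with $\mathfrak{sl}_2(\mathbb F_r)$ via $1+rx\mapsto x$. Then $F^*(H)=NZ$.

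Choose $a\in\mathfrak{sl}_2(\mathbb F_r)$ with irreducible characteristic polynomial, and put
$$P=\{x\in N:\operatorname{tr}(ax)=0\}.$$
This plane contains no nonzero nilpotent matrix, since $a$ would preserve the kernel of such a matrix. The stabilizer of $a$ in $H$ is $I=N\rtimes T$, where $T$ is cyclic of order $r+1$.

Choose a prime $p\equiv1\pmod{|H|}$ and an element $\zeta\in\mathbb F_p^\times$ of order $r$. Let $\psi:I\to\mathbb F_p^\times$ be a linear character that is faithful on $T$ and equals $x\mapsto\zeta^{\operatorname{tr}(ax)}$ on $N$. Its kernel is $P$.

Put $V=\operatorname{Ind}_I^H\psi$ and $G=V\rtimes H$. The module $V$ is faithful, because $N$ is a minimal normal subgroup of $H$. So $G/S(G)\cong\mathrm{PSL}_2(r)$.

**Subgroups with fixed vectors.** Call $B\le H$ *thin* if $C_V(B)\ne0$. We claim that
$$\text{a thin subgroup $B$ has odd order, and }\Omega(|B|)\le m+1.\tag{7.1}$$
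By Mackey's formula, after conjugation we may assume that $B\cap I\le P$. The unique involution $-1$ of $H$ lies in $I\setminus P$, so $|B|$ is odd.

If $g\in H$ reduces to $1+x$ with $x\ne0$ nilpotent, then $g^r=1+rx$, by the binomial theorem and $r\ge5$. This element is not in $P$. So $BN/N$ has order prime to $2r$. By Dickson's classification of the subgroups of $\mathrm{SL}_2(r)$, it is cyclic of order dividing $r-1$ or $r+1$. This proves (7.1) if $|B\cap N|\le r$.

If $B\cap N=P$, then $B$ normalizes $P^\perp=\langle a\rangle$. It preserves $\operatorname{tr}(a^2)\ne0$ and has odd order, so it fixes $a$. Hence $B\le I$ and $B=P$, so $\Omega(|B|)=2\le m+1$.

**Centralizers in $H$.** If $x\notin NZ$, then $x$ has a cyclic vector, so every matrix commuting with $x$ is a polynomial in $x$. Thus $C_H(x)$ is abelian and meets $N$ in a line. Every line of $N$ arises in this way.

A set containing such an $x$ therefore has centralizer $C_H(x)$, $C_N(x)Z$ or $Z$. A subset of $NZ$ has centralizer $H$, $NZ$, or $C_H(\ell)$ for a line $\ell\le N$. So the centralizers in $H$ are as follows.

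| Level | Centralizers |
|---|---|
| 0 | $Z$ |
| 1 | $\ell Z$ |
| 2 | $NZ$, and $C_H(x)$ for $x\notin NZ$ |
| 3 | $C_H(\ell)$ |
| 4 | $H$ |

Those of level $2$ are maximal abelian. Taking centralizers interchanges levels $i$ and $4-i$, and strict inclusions raise the level. By (7.1),
$$\text{a thin subgroup $B$ of a centralizer of level $i$ has }\Omega(|B|)\le m-1+i.\tag{7.2}$$

**Centralizer chains in $G$.** By Lemma 9, a strict chain of length $n$ gives distinct pairs $(D_0,B_0),\dots,(D_n,B_n)$, with the $D_t$ nondecreasing and the $B_t$ nonincreasing. If one member of a pair is not thin, then it is the centralizer in $H$ of the other. So each step has at least one of these types:

- (a) $D_t<D_{t+1}$, and both are thin;
- (b) $B_t>B_{t+1}$, and both are thin;
- (c) $D$ ceases to be thin, or $B$ becomes thin;
- (d) none of $D_t,D_{t+1},B_t,B_{t+1}$ is thin.

There are at most two steps of type (c). If there are none of type (d), then (7.1) gives $n\le2(m+1)+2$.

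Otherwise the steps of type (d) are consecutive. They give a chain $D_u<\dots<D_v$ of centralizers in $H$, say from level $i$ to level $j$, so there are at most $j-i$ of them. Every thin $D_t$ lies in $D_u$. Every thin $B_t$ lies in $B_v=C_H(D_v)$, which has level $4-j$. By (7.2),
$$n\le(m-1+i)+(m+3-j)+2+(j-i)=2m+4.\qquad∎$$

*Proof of the upper bounds in Theorem C.* Heath-Brown [BLS, Appendix] proved that there are infinitely many primes $r\equiv5\pmod{72}$ with $\Omega((r^2-1)/24)\le7$.

For such $r>5$, both $(r-1)/4$ and $(r+1)/6$ are odd and exceed $1$. So each has at most six prime factors, and $m\le7$. Proposition 10 gives groups of $c$-dimension at most $18$ with $G/S(G)\cong\mathrm{PSL}_2(r)$. The least index of an abelian subgroup of $\mathrm{PSL}_2(r)$ tends to infinity with $r$, so $\mathrm{BK}(18)$ fails.

Finally, if $n$, $6n+1$ and $r=12n+1$ are all prime, then $m\le2$. Infinitely many such $n$ therefore disprove $\mathrm{BK}(8)$. ∎

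## References

[BH] R. M. Bryant, B. Hartley, *Periodic locally soluble groups with the minimal condition on centralizers*, J. Algebra 61 (1979).

[BK] A. Borovik, U. Karhumäki, *Locally finite groups of finite centralizer dimension*, J. Group Theory 22 (2019); arXiv:1804.07957.

[BLS] T. C. Burness, M. W. Liebeck, A. Shalev, *On the length and depth of finite groups*, with an appendix by D. R. Heath-Brown, Proc. London Math. Soc. 119 (2019); arXiv:1802.02194.

[BRV] A. A. Buturlakin, D. O. Revin, A. V. Vasil'ev, *Groups with bounded centralizer chains and the Borovik–Khukhro conjecture*, J. Group Theory 21 (2018); arXiv:1708.03057.

[Bu] A. A. Buturlakin, *The structure of locally finite groups of finite $c$-dimension*, J. Algebra Appl. 18 (2019), 1950223; arXiv:1805.00910.

[BV] A. A. Buturlakin, A. V. Vasil'ev, *Locally finite groups with bounded centralizer chains*, Algebra i Logika 52 (2013), 553–558.

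[CST] P. J. Cameron, R. Solomon, A. Turull, *Chains of subgroups in symmetric groups*, J. Algebra 127 (1989).

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[HH] P. Hall, G. Higman, *On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem*, Proc. London Math. Soc. 6 (1956).

[Is] I. M. Isaacs, *Finite Group Theory*, AMS, 2008.

[Kh] E. I. Khukhro, *On solubility of groups with bounded centralizer chains*, Glasgow Math. J. 51 (2009), 49–54.

[KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

[LP] M. Larsen, R. Pink, *Finite subgroups of algebraic groups*, J. Amer. Math. Soc. 24 (2011).

[MT] G. Malle, D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.

[MW] O. Manz, T. R. Wolf, *Representations of Solvable Groups*, Cambridge University Press, 1993.

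[Ol] A. Yu. Ol'shanskii, *The number of generators and orders of abelian subgroups of finite $p$-groups*, Mat. Zametki 23 (1978), 337–341.

Numbered statements in [BRV] and [Bu] refer to the arXiv versions.
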